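\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\bd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\HH}{\mathrm H}
\newcommand{\Cy}{\mathbf C}
\newcommand{\err}{\mathsf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}

\title[Stability under rough perturbations]{Dynamical stability of local minimizers of the perimeter under rough perturbations in the flat torus}
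\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a smooth critical set of the perimeter in the flat torus, in any dimension, is stable under the volume-preserving mean curvature flow if and only if it is a local minimizer. Stability holds in the energy space: every flat flow that starts close to the set in $L^1$ and in perimeter becomes a classical solution after a short time and converges smoothly. Smooth local minimizers are also stable under the surface diffusion flow, for perturbations that are small in the Lipschitz norm. If the set is strictly stable, both flows converge exponentially fast to one of its translates.
\vskip5pt
\noindent\textsc{Keywords}: Geometric evolutions; minimizing movements; $\e$-regularity; volume constraint.
\vskip5pt
\noindent\textsc{AMS subject classifications}: 53E10; 53E40; 49Q20; 35B40; 35B65.
\end{abstract}
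\maketitle
\tableofcontents

\section*{Introduction}

This paper determines which smooth equilibria of the perimeter in the flat torus $\T^N$, $N\ge2$, are stable under two volume-preserving motions, and shows that the perturbations may be very rough. The first motion is the volume-preserving mean curvature flow
\begin{equation}\label{mcf}
V_t=-\HH_{E_t}+\bar\HH_{E_t}\quad\text{on }\bd E_t,
\end{equation}
where $V_t$ is the outer normal velocity, $\HH_{E_t}$ the mean curvature and $\bar\HH_{E_t}$ its average. The second is the surface diffusion flow
\begin{equation}\label{sdf}
V_t=\Delta_{E_t}\HH_{E_t}\quad\text{on }\bd E_t.
\end{equation}
Along smooth solutions one has, respectively,
\begin{equation}\label{dissip}
\frac{\ud}{\ud t}P(E_t)=-\|\HH_{E_t}-\bar\HH_{E_t}\|^2_{L^2(\bd E_t)},\qquad
\frac{\ud}{\ud t}P(E_t)=-\|\nabla\HH_{E_t}\|^2_{L^2(\bd E_t)}.
\end{equation}
Singularities can occur. The flow \eqref{mcf} can be started from rough sets, and continued through singularities, by the minimizing movements scheme of \cite{ATW,LS}, adapted to the volume constraint in \cite{MSS,MPS,Jul}. The limits of the scheme are called \emph{flat flows}.

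For classical solutions, the stability of balls goes back to \cite{ES,EMS}; see \cite{LeCSim} for $C^{1,\alpha}$ perturbations. Strictly stable sets in the torus were treated in low dimensions in \cite{AFJM,Nii}. De Gennaro, Diana, Kubin and Kubin \cite{DDKK} proved in every dimension that both flows, if they start $C^{1,1}$-close to a strictly stable set, exist for all times and converge exponentially to a translate of it. See also \cite{DFM}, and \cite{DeKu2} for the modified Mullins--Sekerka flow.

For flat flows, the available convergence results are confined to low dimensions. Exponential convergence was obtained in $\R^2$ in \cite{JMPS}, in $\R^3$ in \cite{JMOS} and in $\T^2$ in \cite{ADK}, while the results of \cite{MPS,DeKu}, valid for all $N$, concern the scheme with a fixed time step. The work closest to ours is that of Arya, Jeon and Julin \cite{AJJ}. They prove that in $\R^2$ and $\R^3$ a flat flow converging to a single ball is eventually smooth. Their theorem is not perturbative, but it controls multiplicities through the Li--Yau inequality, which does not extend to higher dimensions. For the scheme without volume constraint and $N\le7$, De Gennaro and Stuvard \cite{DS} have shown that the varifold limits are Brakke flows.

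Our main result removes strict stability from the theorem of \cite{DDKK}, and replaces $C^{1,1}$-closeness by closeness in energy for \eqref{mcf} and by Lipschitz closeness for \eqref{sdf}. The terminology is recalled in Definitions \ref{def:min} and \ref{def:flat}.

\begin{theorem}\label{main}
Let $E\subset\T^N$ be a smooth local minimizer of the perimeter. For every $\e>0$ there are $\delta_0,C>0$ such that the following holds for all $E_0\subset\T^N$ with $|E_0|=|E|$.
\begin{itemize}
\item[(i)] Assume that $|\bd E_0|=0$ and that, for some $0<\delta\le\delta_0$,
\[
|E_0\triangle E|\le\delta,\qquad P(E_0)\le P(E)+\delta.
\]
Then every flat flow $E_t$ starting from $E_0$ is a smooth solution of \eqref{mcf} for $t>C\delta^{2/(N-1)}$. If $E_0=E_{u_0}$ with $\|u_0\|_{C^{0,1}(\bd E)}\le\delta_0$, this is true for all $t>0$.
\item[(ii)] If $E_0=E_{u_0}$ with $\|u_0\|_{C^{0,1}(\bd E)}\le\delta_0$, then the surface diffusion flow $E_t$ starting from $E_0$ exists for all times and is smooth for $t>0$.
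\end{itemize}
In both cases, at the times indicated, $E_t=E_{u(t)}$ with $\|u(t)\|_{C^1(\bd E)}\le\e$. There are $\gamma>0$ and a smooth local minimizer $E_{u_\infty}$, with the same volume and perimeter as $E$, such that
\[
\|u(t)-u_\infty\|_{C^k(\bd E)}\le C_k\,t^{-\gamma}\qquad\text{for all }k\in\N,\ t\ge1.
\]
If $E$ is strictly stable, then $E_{u_\infty}$ is a translate of $E$ and $t^{-\gamma}$ can be replaced by $e^{-\gamma t}$.
\end{theorem}

The hypothesis on $E$ cannot be weakened.

\begin{theorem}\label{converse}
Let $E\subset\T^N$ be a smooth critical set that is not a local minimizer. There are $\sigma_*>0$ and smooth functions $u_j\to0$ in $C^1(\bd E)$, with $|E_{u_j}|=|E|$ and $P(E_{u_j})<P(E)$, such that:
\begin{itemize}
\item[(i)] every flat flow starting from $E_{u_j}$ satisfies $\min_\tau|E_t\triangle(E+\tau)|>\sigma_*$ at some time;
\item[(ii)] if $\bd E$ is connected, the surface diffusion flow starting from $E_{u_j}$ cannot be, for all $t\ge0$, a normal deformation of some translate of $E$ with $C^1$ norm at most $\sigma_*$.
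\end{itemize}
\end{theorem}

For $N\le7$ all local minimizers are smooth, and we obtain a statement with no reference set.

\begin{corollary}\label{cor}
Let $N\le7$ and $m\in(0,1)$, and let $I(m)$ be the least perimeter of a subset of $\T^N$ of volume $m$. There is $\delta>0$ such that every flat flow with $|E_0|=m$, $|\bd E_0|=0$ and $P(E_0)\le I(m)+\delta$ is eventually smooth and converges in $C^\infty$ to an isoperimetric set.
\end{corollary}

A few examples clarify the statements. A union of several parallel lamellae is not strictly stable, but it is a local minimizer by Theorem \ref{converse}, since graphs over flat tori never have smaller area. Such sets show that the limit need not be a translate of $E$. They also show that the perimeter assumption in (i) is needed, because a lamella together with a very thin one is stationary. The waiting time in (i) has the order of the lifespan of a ball of perimeter $\delta$. The condition $|\bd E_0|=0$ only ensures that the scheme attains its initial datum. Finally, (ii) is false under the assumptions of (i): a ball together with a tiny disjoint ball is stationary for \eqref{sdf}. The Lipschitz seminorm in (ii) is scale invariant; we do not know whether its smallness can be traded for a bound on it and smallness in $C^0$. Singular local minimizers, which may occur for $N\ge8$, are not treated.

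The main new ingredient is a regularity theorem for flat flows in every dimension (Theorem \ref{thm:reg}). It uses neither a monotonicity formula nor a comparison principle. We first prove a localized energy inequality for the scheme, by cutting and pasting two consecutive sets along suitably tilted walls. The localized quantity is the oriented excess $\int(1-e\cdot\nu)$, which also detects multiple sheets; it is the relative energy used for weak--strong uniqueness in \cite{FHLS}. We then prove that this excess decays, by a blow-up to the heat equation in the tradition of De Giorgi, Allard \cite{All} and Brakke \cite{Bra,KT}. As pointed out in \cite{AJJ}, the Lagrange multiplier is a priori only square integrable in time, which is critical. We show that it is bounded by a \emph{small} multiple of the total dissipation, and run the decay argument at all points simultaneously.

The remaining steps adapt known ideas. Short-time existence for \eqref{sdf} follows the scaling approach of Koch and Lamm \cite{KL}. Once the flows are smooth, we restart them repeatedly as in \cite{DDKK}, with a \L ojasiewicz--Simon inequality \cite{Sim,FM} in place of the quantitative Alexandrov theorem; compare \cite{Rup,GG}.

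\section{Preliminary results}

We set $n=N-1$ and write $x=(x',x_N)$. Balls in $\R^n$ are denoted by $B'_r$, and $\omega_n=|B_1'|$. For a set of finite perimeter $F$ we denote by $\mu_F$ its perimeter measure and by $\nu_F$ its outer normal, and we put $\bd F=\spt\mu_F$. The signed distance $\sd_F$ from $\bd F$ is negative inside $F$. When $|\bd F|=0$ we identify $F$ with $\{\sd_F<0\}$. We say that $F$ has mean curvature $\HH\in L^2(\mu_F)$ in an open set if $\int\dv_\tau X\ud\mu_F=\int\HH\,X\cdot\nu_F\ud\mu_F$ for all $C^1$ fields $X$ compactly supported there.

Throughout, $E$ is a smooth set with $0<|E|<1$. The constants $c,C$ depend only on $E$, unless another dependence is indicated.

\begin{definition}\label{def:min}
The set $E$ is \emph{critical} if $\HH_E$ is constant. It is a \emph{local minimizer} if there is $\sigma_0>0$ such that $P(F)\ge P(E)$ whenever $|F|=|E|$ and $|F\triangle E|\le\sigma_0$. A critical set is \emph{strictly stable} if $\int_{\bd E}(|\nabla\varphi|^2-|B_E|^2\varphi^2)>0$ for all nonzero $\varphi\in H^1(\bd E)$ orthogonal in $L^2$ to the constants and to the components of $\nu_E$; here $B_E$ is the second fundamental form. For small $u:\bd E\to\R$, the \emph{normal deformation} $E_u$ is the set close to $E$ with boundary $\{x+u(x)\nu_E(x):x\in\bd E\}$.
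\end{definition}

By \cite[Corollary 1.2]{AFM}, a strictly stable set satisfies
\begin{equation}\label{AFM}
\min_\tau|F\triangle(E+\tau)|^2\le C(P(F)-P(E))
\end{equation}
if $|F|=|E|$ and $|F\triangle E|$ is small. In particular it is a local minimizer.

Fix the field $\xi=\varrho(\sd_E)\nabla\sd_E$, where $\varrho$ is a smooth cutoff with small support, $\varrho(0)=1$, and $0\le\varrho<1$ elsewhere. The divergence theorem gives
\begin{equation}\label{relen}
0\le\mathcal R(F):=\int(1-\xi\cdot\nu_F)\ud\mu_F\le P(F)-P(E)+C|F\triangle E|.
\end{equation}
The letter $Z$ will stand for $\xi$, for a constant unit vector, or for $0$. We have $|\nu_F-Z|^2\le2(1-Z\cdot\nu_F)$ and, again by the divergence theorem,
\begin{equation}\label{mass}
\mu_F(B_r(x))\le Cr^n+\int_{B_r(x)}(1-Z\cdot\nu_F)\ud\mu_F.
\end{equation}

A set $F$ is a \emph{$(\Lambda,r)$-minimizer} if $P(F)\le P(G)+\Lambda|F\triangle G|$ whenever $F\triangle G$ is compactly contained in a ball of radius $r$. We use the following facts from \cite[Chapters 21 and 26]{Mag}. Such sets satisfy volume and perimeter density estimates, and their singular set is closed and $\mathcal H^n$-negligible. They form a compact family. Along a convergent sequence the perimeter measures converge weakly, the boundaries converge locally in the Hausdorff sense, and they converge as $C^1$ graphs near the regular points of the limit. We need three further results.

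\begin{theorem}[\cite{Tam}]\label{thm:tam}
For every $\e>0$ there is $\omega>0$ with the following property. Suppose that $P(F;B_\rho(y))\le P(G;B_\rho(y))+\omega\rho^{n+1}/r$ whenever $\rho\le r$ and $F\triangle G\Subset B_\rho(y)$. If $x\in\bd F$, $|e|=1$ and $\int_{B_r(x)}(1-e\cdot\nu_F)\ud\mu_F\le\omega r^n$, then in $B_{cr}(x)$ the set $F$ is a subgraph in the direction $e$, with $|\nu_F-e|\le\e$ and $[\nu_F]_{C^{0,1/4}}\le Cr^{-1/4}$.
\end{theorem}

\begin{theorem}[\cite{All,MS}]
If $F$ has mean curvature $\HH$ in an open set $U\subset\R^N$ and $0\le\phi\in C^1_c(U)$, then
\begin{equation}\label{sob}
\int\phi\ud\mu_F\le C(N)\,\mu_F(\{\phi>0\})^{1/n}\int\big(|\nabla_\tau\phi|+\phi|\HH|\big)\ud\mu_F.
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{FM}}]\label{thm:FM}
Let $\mathcal X\subset\tilde{\mathcal X}\subset\mathcal X^*$ be continuous embeddings of Banach spaces, with $\langle x,x\rangle\ne0$ for $x\in\mathcal X\setminus\{0\}$. Let $\mathcal L$ be a $C^2$ function near $x_0\in\mathcal X$ whose gradient $\mathcal M$ is a real analytic map into $\tilde{\mathcal X}$. If $\mathcal M(x_0)=0$ and $\mathcal M'(x_0)$ is Fredholm of index zero, then for some $a\in[1/2,1)$ one has $|\mathcal L(x)-\mathcal L(x_0)|^a\le C\|\mathcal M(x)\|_{\tilde{\mathcal X}}$ near $x_0$.
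\end{theorem}

Finally, fix $\beta=1/4$. For $\ell\in\{2,4\}$ let $S(t)$ be the semigroup generated by $-(-\Delta_E)^{\ell/2}$ on $\bd E$, and let $\mathcal Vf(t)=\int_0^tS(t-s)f(s)\ud s$. For $t\le1$ the kernel $b$ of $S(t)$ has integral one and satisfies
\[
|\nabla_x^jb(x,y,t)|\le C_jt^{-(n+j)/\ell}\exp\big(-c\,(t^{-1/\ell}\operatorname{dist}(x,y))^{\ell/(\ell-1)}\big),
\]
see \cite{Fri,HZ}. Hence $S(t)$ is bounded on $C^0$ and, subtracting $f(x)$ under the integral,
\begin{equation}\label{semi}
\|\nabla^jS(t)f\|_{C^0}\le C_jt^{-(j-a)/\ell}\|f\|_{C^{0,a}},\qquad j\ge1,\ a\in\{0,\beta,1\},
\end{equation}
where $C^{0,0}=C^0$. Since $\int_0^\infty\min\{s^{-1},\rho s^{-1-1/\ell}\}s^{\beta/\ell}\ud s=C\rho^\beta$, the cases $j=\ell,\ell+1$ give the Schauder estimate
\begin{equation}\label{schauder}
\|\mathcal Vf(t)\|_{C^{\ell,\beta}}+t^{-\beta/\ell}\|\mathcal Vf(t)\|_{C^\ell}\le C\sup_{s<t}\|f(s)\|_{C^{0,\beta}},\qquad t\le1.
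\end{equation}

\subsection{Flat flows}

\begin{definition}\label{def:flat}
Let $E_0$ have finite perimeter and $|\bd E_0|=0$. For $h>0$ set $F_0=E_0$, and let $F_k$ be any minimizer of
\[
P(F)+\frac1h\int_F\sd_{F_{k-1}}\ud x\qquad\text{among the sets with }|F|=|E_0|.
\]
Put $F^h_t=F_{\lceil t/h\rceil}$. A \emph{flat flow} is a family $(E_t)_{t\ge0}$ such that, along a sequence $h\to0$, $F^h_t\to E_t$ in $L^1$ for every $t$.
\end{definition}

We always assume that $|E_0|=|E|$, that $P(E_0)\le P(E)+1$ and that $h$ is small. We write $\mu_k=\mu_{F_k}$, $\nu_k=\nu_{F_k}$ and
\[
d_k=\sd_{F_{k-1}},\qquad v_k=\frac{d_k}h,\qquad A_k=F_k\triangle F_{k-1},\qquad D_k=\int_{A_k}|v_k|\ud x.
\]
Comparison with $F_{k-1}$ gives $P(F_k)+D_k\le P(F_{k-1})$. Most of the next lemma is standard in $\R^N$ \cite{LS,MSS,Jul}. We include a proof, since we need the precise form of (a).

\begin{lemma}\label{lem:basic}
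There is $r_0>0$ such that the following holds for $k\ge1$.
\begin{itemize}
\item[(a)] $F_k$ has mean curvature $\HH_k=\lambda_k-v_k$ for some $\lambda_k\in\R$. The functional $J(G)=P(G)+\int_G(v_k-\lambda_k)$ satisfies
\[
J(F_k)\le J(G)+\frac Ch(|G|-|F_k|)^2\qquad\text{if }G\triangle F_k\Subset B_{r_0}(x).
\]
\item[(b)] $|\lambda_k|\le C/\sqrt h$, $|d_k|\le C\sqrt h$ on $A_k\cup\bd F_k$, and $F_k$ is a $(C/\sqrt h,\sqrt h)$-minimizer.
\end{itemize}
For a Borel set $U$, let $U^*$ be its closed neighborhood of radius $2\sup_{U\cap(A_k\cup\bd F_k)}|d_k|\le C\sqrt h$. Then:
\begin{itemize}
\item[(c)] $h\int_Uv_k^2\ud\mu_k\le C\int_{A_k\cap U^*}|v_k|\ud x$.
\item[(d)] If $k\ge2$ and $a>0$, then $|A_k\cap U\cap\{|v_k|\le a\}|\le Cha\,\mu_{k-1}(U^*)$. Consequently
\[
|A_k\cap U|^2\le Ch\,\mu_{k-1}(U^*)\int_{A_k\cap U}|v_k|\ud x.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each set $F$ with $|F|=|E|$ and $P(F)\le P(E)+1$ admits two smooth fields $X$, with disjoint supports, such that $\int_F\dv X=2$. These sets form a compact family in $L^1$. So there are $r_0>0$ and finitely many fields such that, for each $k$ and $x$, one of them vanishes on $B_{2r_0}(x)$ and satisfies $\int_{F_k}\dv X\ge1$. Let $\Phi_s$ be its flow.

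The Lagrange multiplier rule gives $\lambda_k$, and testing with $X$ gives $|\lambda_k|\le C/h$. The derivative of $s\mapsto J(\Phi_s(F_k))$ vanishes at $0$ and is $C/h$-Lipschitz, because $v_k-\lambda_k$ has Lipschitz norm at most $C/h$. If $r_0$ is small and $G\triangle F_k\Subset B_{r_0}(x)$, we can choose $|s|\le2\big||G|-|F_k|\big|$ with $|\Phi_s(G)|=|F_k|$. Then
\[
J(F_k)\le J(\Phi_s(G))=J(G)+J(\Phi_s(F_k))-J(F_k)\le J(G)+Cs^2/h.
\]

(b) Suppose that $v_k(x)-\lambda_k\ge R/\sqrt h$ with $R$ large, and set $y(\rho)=|F_k\cap B_\rho(x)|$ for $\rho\le\sqrt h$. Note that $y\le Ch$. Using $G=F_k\setminus B_\rho(x)$ in (a) and the isoperimetric inequality, we get
\[
c\,y^{n/N}+\frac R{2\sqrt h}\,y\le2y'\qquad\text{for a.e. }\rho\le\sqrt h.
\]
If $y(\rho)>0$ for all $\rho>0$, then $y(\sqrt h)\ge e^{R/8}y(\sqrt h/2)\ge ce^{R/8}h^{N/2}$, which is impossible for a large $R=R(E)$. Arguing likewise with the complement, we find that $\bd F_k\subset\{|d_k-h\lambda_k|<R\sqrt h\}$ and
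\[
\{d_k\le h\lambda_k-R\sqrt h\}\subset F_k\subset\{d_k<h\lambda_k+R\sqrt h\}.
\]
As $|F_k|=|F_{k-1}|$, this forces $|\lambda_k|\le R/\sqrt h$, and the bound on $d_k$ follows. On balls of radius $\sqrt h$ that meet $\bd F_k$ we now have $|v_k-\lambda_k|\le C/\sqrt h$, so (a) gives the minimality property.

(c) For $x\in\bd F_k$, the ball $B_{|d_k(x)|/2}(x)$ lies on one side of $\bd F_{k-1}$. By the density estimates, $A_k$ fills a fixed fraction of it. Hence
\[
d_k(x)^2\le C\int_{A_k\cap U^*}|d_k(y)|^{2-N}\chi_{\{|x-y|\le|d_k(y)|\}}\ud y\qquad\text{for }x\in U\cap\bd F_k.
\]
Integrate in $x$ and use $\mu_k(B_\rho(y))\le C\rho^n$ for $\rho\le C\sqrt h$.

(d) Let $\rho=\min\{ha,\sup_{A_k\cap U}|d_k|\}$. At each point $y$ of the set in question, the density estimates for $F_{k-1}$ give $\mu_{k-1}(B_{2\rho}(y))\ge c\rho^n$. Integrating in $y$ proves the first inequality. The second follows from Chebyshev's inequality by optimizing in $a$.
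\end{proof}

By (b) and (d), $|F_1\triangle E_0|\to0$ as $h\to0$, and
\begin{equation}\label{holder}
|F_l\triangle F_k|\le\sum_{k<i\le l}|A_i|\le C\sqrt{(l-k)h\,\big(P(F_k)-P(F_l)\big)},\qquad1\le k<l.
\end{equation}
Thus flat flows exist, the convergence is locally uniform in time, $|E_t\triangle E_s|\le C|t-s|^{1/2}$, and $P(E_t)\le P(E_0)$.

The next lemma converts integrals over $A_k$ into surface integrals. It is a variant, valid in all dimensions, of the consistency estimate of \cite{LS}. We prove it in Appendix \ref{app:A}.

\begin{lemma}\label{lem:cons}
For every $\eta>0$ there is $C_\eta$ with the following property. If $g:\T^N\times\mathbb S^n\times\{\pm1\}\to[-1,1]$ is $1$-Lipschitz and $k\ge2$, then
\[
\Big|\int_{A_k}g(x,\nabla d_k,\sgn d_k)\ud x-\int|d_k|\,g(x,\nu_k,\sgn d_k)\ud\mu_k\Big|\le\eta\sqrt{hD_k}+C_\eta\sqrt h\,D_k.
\]
\end{lemma}

From now on $o(1)$ denotes a quantity that tends to $0$ with $h$ when the radii and the bounds on the test functions are fixed, uniformly in the discrete flow, the times, the centers and the unit vectors involved. We write $\err_k$ for errors such that $\sum|\err_k|=o(1)$ over any set of at most $2/h$ indices $k\ge2$. Since $\sum D_k\le C$, the difference in Lemma \ref{lem:cons} is such an error. In particular,
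\begin{equation}\label{CE}
\int_{F_k}\phi\ud x-\int_{F_{k-1}}\phi\ud x=h\int\phi\,v_k\ud\mu_k+\|\phi\|_{C^1}\err_k.
\end{equation}

\subsection{Short-time regularity for the mean curvature flow}

In this subsection $E$ need not be critical. Our aim is the following result.

\begin{theorem}\label{thm:reg}
For every $\e>0$ there is $\sigma\in(0,1/4)$ with the following property. Let $E_t$ be a flat flow with $|E_0|=|E|$, let $0<r\le\sigma$ and $t_0\ge0$, and assume one of the conditions
\begin{itemize}
\item[(a)] $P(E_0)\le P(E)+\sigma r^n$ and $|E_{t_0}\triangle E|\le\sigma r^n$;
\item[(b)] $t_0=0$ and $E_0=E_{u_0}$ with $\|u_0\|_{C^{0,1}}\le\sigma$.
\end{itemize}
Then for $t\in(t_0+2r^2,t_0+4r^2)$ the flow is a smooth solution of \eqref{mcf}, and $E_t=E_{u(t)}$ with $\|u(t)\|_{C^1}\le\e$. Moreover, $\|u(t_0+3r^2)\|_{C^k}\le C(E,k,r)$ for every $k$.
\end{theorem}

Until the proof of this theorem we work with indices $1\le k_0<k_1\le k_0+1/h$ such that
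\begin{equation}\label{S}
P(F_k)\le P(E)+\sigma,\qquad|F_k\triangle E|\le\sigma\qquad\text{for }k_0\le k\le k_1.
\end{equation}
By \eqref{relen}, $\mathcal R(F_k)\le C\sigma$ for these $k$, and $\sum_{k_0<k\le k_1}D_k\le C\sigma$. We introduce a parameter $\eta\in(0,1)$, to be fixed in Proposition \ref{prop:decay}, and take $\sigma$ small depending on $\eta$. The constants $C$ do not depend on $\eta$ or $\sigma$.

\begin{lemma}\label{lem:lambda}
If $\sigma$ is small enough, depending on $\eta$, then for $k_0<k\le k_1$
\[
1+|\lambda_k|+\frac1h\sup_x|A_k\cap B_{4\sigma}(x)|\le\Lambda_k:=\Big(C+\eta\frac{D_k}h\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Test the curvature equation with $\xi$. Since $\int\xi\cdot\nu_k\ud\mu_k\ge P(E)/2$, Lemma \ref{lem:basic}(c) gives
\[
c|\lambda_k|\le C+\Big|\int v_k\ud\mu_k\Big|+\int|v_k|(1-\xi\cdot\nu_k)\ud\mu_k\le C+\Big|\int v_k\ud\mu_k\Big|+C\sqrt{\sigma D_k/h}.
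\]
The volume constraint reads $\int_{A_k}\sgn d_k=0$. So Lemma \ref{lem:cons} yields, for any $\eta'>0$,
\[
\Big|\int v_k\ud\mu_k\Big|\le(\eta'+C_{\eta'}\sqrt\sigma)\sqrt{D_k/h}.
\]
Finally, $\mu_{k-1}(B_{5\sigma}(x))\le C\sigma$ by \eqref{mass}, so $h^{-1}|A_k\cap B_{4\sigma}(x)|\le C\sqrt{\sigma D_k/h}$ by Lemma \ref{lem:basic}(d). Choose first $\eta'$ and then $\sigma$ small.
\end{proof}

We come to the localized energy inequality.

\begin{proposition}\label{prop:LE}
Let $U$ be a ball of radius at most $4\sigma$, let $\zeta\in C^2_c(U;[0,1])$, and set $\mathcal E_k=\int\zeta^2(1-Z\cdot\nu_k)\ud\mu_k$. For $k_0<k\le k_1$,
\begin{equation}\label{LE}
\mathcal E_k-\mathcal E_{k-1}+\frac12\int_{A_k}\zeta^2|v_k|\ud x\le Ch\int|\nabla\zeta|^2(1-Z\cdot\nu_k)\ud\mu_k+Ch\Lambda_k^2\,\mu_{k-1}(U)+\err_k.
\end{equation}
\end{proposition}

\begin{proof}
Put $s_k=\sgn d_k$, so that $\chi_{F_k}-\chi_{F_{k-1}}=s_k$ a.e.\ on $A_k$. For $K\ge1$ let
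\[
\psi=\zeta^2+K\zeta|d_k|,\qquad G_a=(F_{k-1}\cap\{\psi>a\})\cup(F_k\cap\{\psi\le a\}),\quad a>0.
\]
For a.e.\ $a$ we have
\[
P(G_a)\le\mu_{k-1}(\{\psi>a\})+\mu_k(\{\psi\le a\})+\mathcal H^n(A_k\cap\{\psi=a\}),
\]
and $(|G_a|-|F_k|)^2\le|A_k\cap U|\,|A_k\cap\{\psi>a\}|$. Use $G_a$ in Lemma \ref{lem:basic}(a) and integrate in $a$. The coarea formula and Lemma \ref{lem:lambda} give
\begin{equation}\label{cut}
\int\psi\ud\mu_k-\int\psi\ud\mu_{k-1}+\int_{A_k}\psi|v_k|\le\int_{A_k}|\nabla\psi|+C\Lambda_k\int_{A_k}\psi.
\end{equation}
Note that $\psi=\zeta^2$ on $\bd F_{k-1}$. Moreover, $|Kp+q|\le K+p\cdot q+|q|^2/(2K)$ when $|p|=1$. Hence a.e.\ on $A_k$
\[
|\nabla\psi|\le K\zeta+s_k\nabla\zeta^2\cdot\nabla d_k+C_\zeta(K^{-1}+K\sqrt h).
\]
Subtract from \eqref{cut} the identity $\int\zeta^2Z\cdot\nu_k\ud\mu_k-\int\zeta^2Z\cdot\nu_{k-1}\ud\mu_{k-1}=\int_{A_k}s_k\dv(\zeta^2Z)$. Since $|\dv Z|\le C\Lambda_k$ and $\Lambda_k\le C/\sqrt h$, we obtain
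\begin{align*}
\mathcal E_k-\mathcal E_{k-1}+\int_{A_k}\zeta^2|v_k|\le{}&K\Big(\int_{A_k}\zeta-\int\zeta|d_k|\ud\mu_k\Big)+\int_{A_k}s_k\nabla\zeta^2\cdot(\nabla d_k-Z)\\
&+C\Lambda_k\int_{A_k}\zeta^2+C_\zeta(K^{-1}+K\sqrt h)|A_k|+CK\sqrt h\,D_k.
\end{align*}
By \eqref{holder}, $\sum|A_k|\le C$. If we let $K\to\infty$ slowly enough as $h\to0$, Lemma \ref{lem:cons} shows that the right-hand side equals
\[
h\int v_k\nabla\zeta^2\cdot(\nu_k-Z)\ud\mu_k+C\Lambda_k\int_{A_k}\zeta^2+\err_k.
\]
Lemma \ref{lem:basic}(c), applied to the superlevel sets of $\zeta^2$, gives $h\int\zeta^2v_k^2\ud\mu_k\le C\int_{A_k}\zeta^2|v_k|+C_\zeta\sqrt hD_k$. By Young's inequality the first term above is therefore at most
\[
\frac14\int_{A_k}\zeta^2|v_k|+Ch\int|\nabla\zeta|^2(1-Z\cdot\nu_k)\ud\mu_k+\err_k.
\]
In the second term we separate the region $\{|v_k|>4C\Lambda_k\}$ and apply Lemma \ref{lem:basic}(d) to the rest. This bounds it by $\frac14\int_{A_k}\zeta^2|v_k|+Ch\Lambda_k^2\mu_{k-1}(U)$.
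\end{proof}

Fix a time $t\in h\N$. For $r\le\sigma$ let $I_r=\{k:t-r^2<kh\le t\}$, and assume that $I_r\subset(k_0,k_1]$. Define
\begin{gather*}
M(x,r,Z)=\max_{k\in I_r}\int_{B_r(x)}(1-Z\cdot\nu_k)\ud\mu_k+\sum_{k\in I_r}\int_{A_k\cap B_r(x)}|v_k|\ud y,\\
Q(x,r,Z)=h\sum_{k\in I_r}\int_{B_r(x)}(1-Z\cdot\nu_k)\ud\mu_k,\qquad L(r)=h\sum_{k\in I_r}\Lambda_k^2,\\
X(r)=r^{-n}\sup_x\min_{|e|=1}M(x,r,e).
\end{gather*}
Note that $L(r)\le C\sigma$. Let $\rho<\rho'\le r$, and let $\zeta$ be a cutoff between $B_\rho(x)$ and $B_{\rho'}(x)$. Summing \eqref{LE} from the index in $I_{\rho'}\setminus I_\rho$ at which $\mathcal E_k$ is smallest, we get
\begin{equation}\label{cacc}
M(x,\rho,Z)\le\frac C{(\rho'-\rho)^2}Q(x,\rho',Z)+CL(\rho')\max_{k\in I_{\rho'}}\mu_k(B_{\rho'}(x))+o(1).
\end{equation}

The next lemma shows that the evolution is concentrated in $O(r^{-n})$ balls of radius $r$. This lets us bound the multiplier by the local quantity $X$.

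\begin{lemma}\label{lem:clear}
Let $\sigma$ be small and $X(r)\le1$. Cover $\T^N$ by balls $B_{r/4}(x_i)$ such that the balls $B_r(x_i)$ have bounded overlap. Then $M(x_i,r/4,0)=o(1)$ for all but at most $Cr^{-n}$ indices $i$. In particular,
\begin{equation}\label{Lbound}
L(r/4)\le Cr^2+C\eta X(r)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $c_0>0$ be a small constant. Since $\sum_iQ(x_i,r,0)\le Cr^2$, all but $Cc_0^{-1}r^{-n}$ centers satisfy $Q(x_i,r,0)\le c_0r^{n+2}$. Fix such a center and put
\[
\rho_j=\tfrac r4(1+2^{-j}),\qquad\rho_j'=\tfrac12(\rho_j+\rho_{j+1}),\qquad M_j=M(x_i,\rho_j,0).
\]
By \eqref{mass}, $\mu_k(B_r(x_i))\le Cr^n$ for $k\in I_r$. So \eqref{cacc} gives $M_0\le C(c_0+\sigma)r^n+o(1)$.

Let $\phi$ be a cutoff between $B_{\rho_j'}(x_i)$ and $B_{\rho_j}(x_i)$. By Lemma \ref{lem:basic}(c) and $L(r)\le C$, we have $h\sum_{I_{\rho_j}}\int_{\spt\phi}\HH_k^2\ud\mu_k\le CM_j$. Summing \eqref{sob} over $k$ then gives $Q(x_i,\rho_j',0)\le C2^jrM_j^{1+1/n}$. By \eqref{cacc}, the numbers $y_j=r^{-n}M_j$ satisfy
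\[
y_{j+1}\le C8^jy_j^{1+1/n}+C\sigma y_j+o(1).
\]
Choose $c_1>0$ and $\sigma$ with $Cc_1^{1/n}+C\sigma\le8^{-n}$. If $c_0$ and $\sigma$ are small, then $y_0\le c_1+o(1)$, and by induction $y_j\le8^{-nj}c_1+o(1)$ for every $j$. This proves the first claim.

Each of the remaining balls contributes at most $r^nX(r)$ to $\sum_{I_{r/4}}D_k$. Hence this sum is at most $CX(r)+o(1)$, and \eqref{Lbound} follows.
\end{proof}

The following lemma does not involve the scheme. We prove it in Appendix \ref{app:B}.

\begin{lemma}\label{lem:tilt}
There is $C_0=C_0(N)$ such that for every $\vartheta\in(0,1/16)$ there is $\kappa>0$ with the following property. Let $(G_t)_{t\in(-1,0]}$ be a piecewise constant family of sets of finite perimeter in $B_2\subset\R^N$, with perimeter measures $\mu_t$, normals $\nu$ and mean curvatures $\HH$. Assume that, for some $0<\epsilon\le\kappa$,
\begin{gather}
\sup_t\int_{B_2}(1-e_N\cdot\nu)\ud\mu_t\le\epsilon^2,\qquad\int_{-1}^0\int_{B_2}\HH^2\ud\mu_t\ud t\le\epsilon^2,\label{T1}\\
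\Big|\int_{G_t}\phi-\int_{G_s}\phi+\int_s^t\int\phi\,\HH\ud\mu_\tau\ud\tau\Big|\le\kappa\epsilon\|\phi\|_{C^1}\quad\text{for all }s<t,\ \phi\in C^1_c(B_2).\label{T2}
\end{gather}
Then for some unit vector $e$
\[
\int_{-\vartheta^2}^0\int_{B_\vartheta}(1-e\cdot\nu)\ud\mu_t\ud t\le C_0\vartheta^{n+4}\epsilon^2.
\]
\end{lemma}

\begin{proposition}\label{prop:decay}
There are $\theta,\eta,\e_0\in(0,1)$, depending only on $E$, with the following property. If $\sigma$ is small, $r\le\sigma$, $X(r)\le\e_0$ and $h$ is small depending on $r$, then
\[
X(\theta r)\le\theta X(r)+Cr^2.
\]
\end{proposition}

\begin{proof}
Let $\theta<1/128$, let $\kappa$ be given by Lemma \ref{lem:tilt} for $\vartheta=8\theta$, and set $\eta=\min\{\kappa^2,\theta^{n+2}\}$. Fix $x$. Rescale $F^h$ parabolically about $(x,t)$ by the factor $r/4$, and rotate the optimal vector in the definition of $X(r)$ to $e_N$.

Recall that $\HH_k=\lambda_k-v_k$ and $\mu_k(B_r(x))\le Cr^n$. By Lemma \ref{lem:basic}(c), the quantities in \eqref{T1} are at most $CX(r)+CL(r/4)$. By \eqref{CE}, the left-hand side of \eqref{T2} is at most $(CL(r/4)^{1/2}+o(1))\|\phi\|_{C^1}$. Here the incomplete steps at the ends of the time interval contribute $O(\sqrt h)$. In view of \eqref{Lbound}, both hypotheses hold with
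\[
\epsilon^2=C\big(X(r)+\kappa^{-2}r^2\big),
\]
and $\epsilon\le\kappa$ if $\e_0$ and $\sigma$ are small. We obtain a unit vector $e$ with $Q(x,2\theta r,e)\le C\theta^{n+4}\epsilon^2r^{n+2}+o(1)$. By \eqref{cacc} and \eqref{Lbound},
\[
(\theta r)^{-n}M(x,\theta r,e)\le C\theta^2\epsilon^2+C\theta^{-n}L(r/4)+o(1)\le C\theta^2X(r)+C_\theta r^2,
\]
where $C$ does not depend on $\theta$. It remains to choose $\theta$ with $C\theta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
We may assume that $\e$ is small. Let $h\to0$ along the sequence defining the flow. By \eqref{holder}, condition \eqref{S} holds, with $C\sigma$ in place of $\sigma$, for $k_0=\lfloor t_0/h\rfloor+1$ and $k_1=\lfloor(t_0+5r^2)/h\rfloor$.

\smallskip\noindent\textbf{Step 1.} \emph{The excess is small at scale $r$.} Let
\[
y_k=r^{-n}\sup_x\int_{B_r(x)}(1-\xi\cdot\nu_k)\ud\mu_k.
\]
We claim that $y_{k_0}\le C\sigma$ for small $h$. In case (a) this follows from \eqref{relen}. In case (b), $F_1\to E_0$ and $P(F_1)\le P(E_0)$. Hence $(1-\xi\cdot\nu_1)\mu_1$ converges weakly to $(1-\xi\cdot\nu_{E_0})\mu_{E_0}$, which gives mass at most $C\sigma r^n$ to any ball of radius $2r$.

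Sum \eqref{LE} with $Z=\xi$, $U=B_{3r}(x)$ and $\zeta=1$ on $B_r(x)$, and cover $U$ by boundedly many balls of radius $r$. By \eqref{mass},
\[
y_l+r^{-n}\sup_x\sum_{k_0<k\le l}\int_{A_k\cap B_r(x)}|v_k|\le C\sigma+C\sum_{k_0<k\le l}\Big(\frac h{r^2}y_k+h\Lambda_k^2(1+y_{k-1})\Big)+o(1).
\]
Since $h\sum\Lambda_k^2\le C\sigma$, the discrete Gronwall lemma bounds the left-hand side by $C\sigma$ for all $l\le k_1$.

Now fix $t\in[t_0+2r^2,t_0+4r^2]$ and consider $M$ and $X$ at the time $h\lceil t/h\rceil$. Let $e(x)$ be a unit vector with $\xi(x)=|\xi(x)|e(x)$. For every unit vector $\nu$ and $y\in B_r(x)$,
\begin{equation}\label{exi}
|\nu-e(x)|^2\le4|\nu-\xi(x)|^2\le16(1-\xi(y)\cdot\nu)+Cr^2.
\end{equation}
Therefore $X(r)\le C\sigma$. Iterating Proposition \ref{prop:decay}, we get
\begin{equation}\label{decay}
\limsup_{h\to0}X(\theta^ir)\le C\sigma\theta^i\qquad\text{for every }i\ge0.
\end{equation}

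\smallskip\noindent\textbf{Step 2.} \emph{The sets $E_t$ are graphs.} By \eqref{decay} and lower semicontinuity, for every $y$ and $\rho\le r$ there is a unit vector $e$ with
\[
\int_{B_\rho(y)}(1-e\cdot\nu_{E_t})\ud\mu_{E_t}\le C\sigma\rho^{n+1}/r.
\]
If $G\triangle E_t\Subset B_\rho(y)$, then $P(G;B_\rho(y))\ge\int_{B_\rho(y)}e\cdot\nu_G\ud\mu_G=\int_{B_\rho(y)}e\cdot\nu_{E_t}\ud\mu_{E_t}$. So Theorem \ref{thm:tam} applies at every $x\in\bd E_t$, with the vector $e(x)$. In particular $\mu_{E_t}(B_r(x))\ge cr^n$. Since $1-|\xi(x)|\le|\nu-\xi(x)|$, Step 1 and \eqref{exi} give $1-|\xi(x)|\le C\sqrt\sigma$.

Thus, for small $\sigma$, $\bd E_t$ is a $C^{1,\beta}$ hypersurface in a thin neighborhood of $\bd E$, and its normal is uniformly close to $\nabla\sd_E$. A normal segment of $\bd E$ can cross $\bd E_t$ only by leaving $E_t$, hence at most once. As $|E_t\triangle E|\le C\sigma$, the two sets agree outside that neighborhood, so there is exactly one crossing. We conclude that $E_t=E_{u(t)}$ with
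\[
\|u(t)\|_{C^1}\le\e,\qquad\|u(t)\|_{C^{1,\beta}}\le C(r).
\]
By interpolation, $t\mapsto u(t)$ is continuous in $C^1$.

\smallskip\noindent\textbf{Step 3.} \emph{The equation holds weakly.} Let $\mu\ge\mu_{E_t}$ be a subsequential weak limit of $\mu_{F^h_t}$. Apply Lemma \ref{lem:clear} with radius $\rho=\theta^ir$, passing to a further subsequence so that the exceptional balls are fixed and their optimal vectors converge. The measure $\mu$ vanishes on the other balls. On an exceptional ball, with $e$ the limit vector, \eqref{decay} gives
\[
(\mu-\mu_{E_t})(B_\rho)\le\big(\mu-(e\cdot\nu_{E_t})\mu_{E_t}\big)(B_\rho)\le C\rho^{n+1}/r.
\]
Hence $(\mu-\mu_{E_t})(\T^N)\le C\rho/r$. Letting $i\to\infty$, we get $P(F^h_t)\to P(E_t)$.

Let $\lambda^h,v^h,\nu^h,\mu^h_t$ denote the piecewise constant interpolations. By the convergence of the perimeters, $\iint|\nu^h-\tilde\nu|^2\ud\mu^h_t\ud t\to0$, where $\tilde\nu$ is a continuous extension of $\nu_{E_t}$ to space-time. Both $\int(\lambda^h)^2\ud t$ and $\iint(v^h)^2\ud\mu_t^h\ud t$ are bounded. So, along a subsequence, $\lambda^h\rightharpoonup\lambda$ and $v^h\mu^h_t\ud t\rightharpoonup v\,\mu_{E_t}\ud t$, with $\lambda$ and $v$ square integrable. We can now pass to the limit in Lemma \ref{lem:basic}(a) and in \eqref{CE}. We find that $E_t$ has mean curvature $\lambda-v$ for a.e.\ $t$, and that $\bd_t\chi_{E_t}=v\,\mu_{E_t}$. Since the volume is constant, $\lambda=\bar\HH_{E_t}$. By elliptic regularity $u\in L^2_tH^2_x$, and
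\begin{equation}\label{equ}
\bd_tu=q\,(\bar\HH_{E_t}-\HH_{E_t})\in L^2_tL^2_x,\qquad q=(\nu_E\cdot\nu_{E_t})^{-1}.
\end{equation}

\smallskip\noindent\textbf{Step 4.} \emph{Smoothness.} Write $\HH_{E_t}=-\langle g,\nabla^2u\rangle+b$, and let $m$ be the area element of the graph. The coefficients $g,b,m,q$ are smooth functions of $(x,u,\nabla u)$. At $(x,0,0)$ we have $m=q=1$, and $g$ is the metric $g_0$ of $\bd E$. Since $\int_{\bd E}\Delta_Ez=0$, equation \eqref{equ} becomes $\bd_tu-\Delta_Eu=\mathcal A_tu+f$, where $\|f(t)\|_{C^{0,\beta}}\le C(r)$ and
\[
\mathcal A_tz=\langle qg-g_0,\nabla^2z\rangle-q\,\frac{\int_{\bd E}\langle mg-g_0,\nabla^2z\rangle}{\int_{\bd E}m}.
\]
We evaluate the coefficients along $u$, so that $\mathcal A_t$ is a linear operator. By Step 2,
\[
\|\mathcal A_tz\|_{L^2}\le C\e\|z\|_{H^2},\qquad\|\mathcal A_tz\|_{C^{0,\beta}}\le C\e\|z\|_{C^{2,\beta}}+C(r)\|z\|_{C^2}.
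\]
Take a time interval of length $\tau$ and a cutoff $\phi(t)$ vanishing at its left end. Then $z=\phi u$ solves $z=\mathcal V(\mathcal Az+\phi f+\phi'u)$, with $\ell=2$. If $\e$ is small and $\tau=\tau(r)$ is small, the operator $\mathcal V\mathcal A$ is a contraction in $L^2_tH^2_x$, by the energy estimate for the heat equation. It is also a contraction in $L^\infty_tC^{2,\beta}_x$, by \eqref{schauder}. The two fixed points coincide, so $u$ is bounded in $C^{2,\beta}$, locally in time, by a constant depending only on $E$ and $r$.

It follows that $\bar\HH_{E_t}$ and $\bd_tu$ are locally bounded and that $\nabla^2u$ is H\"older continuous in space-time. As $\bar\HH_{E_t}$ does not depend on $x$, interior Schauder estimates for difference quotients bound all space derivatives of $u$. The time derivatives are then bounded by \eqref{equ}.
\end{proof}

\subsection{Short-time existence for the surface diffusion flow}

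For normal deformations of $E$, equation \eqref{sdf} reads $\bd_tu+\Delta_E^2u=\mathcal N(u)$, where
\begin{align*}
\mathcal N(u)={}&\langle a,\nabla^4u\rangle+\langle b_1,\nabla^3u\otimes\nabla^2u\rangle+\langle b_2,(\nabla^2u)^{\otimes3}\rangle\\
&+\langle b_3,\nabla^3u\rangle+\langle b_4,(\nabla^2u)^{\otimes2}\rangle+\langle b_5,\nabla^2u\rangle+b_6.
\end{align*}
The coefficients are smooth functions of $(x,u,\nabla u)$, and $a(x,0,0)=0$; see \cite[Section 1.2]{DDKK}. If $E$ is critical, then $\mathcal N(0)=0$. For functions on $\bd E\times(0,2T]$ we set
\[
\|u\|_{X}=\sup_t\big(\|u\|_{C^1}+t^{\frac{3+\beta}4}\|u\|_{C^{4,\beta}}\big),\qquad
\|f\|_{Y}=\sup_t\big(t^{\frac34}\|f\|_{C^0}+t^{\frac{3+\beta}4}\|f\|_{C^{0,\beta}}\big).
\]

\begin{theorem}\label{thm:sd}
Let $E$ be critical. There are $\sigma,T\in(0,1/2)$ and constants $C_k$ with the following property. If $\|u_0\|_{C^{0,1}}\le\sigma$, then \eqref{sdf} has a solution $E_{u(t)}$, smooth for $t\in(0,2T]$, such that $u(t)\to u_0$ uniformly as $t\to0$ and
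\[
\|u\|_X\le C\|u_0\|_{C^{0,1}},\qquad\|u(T)\|_{C^k}\le C_k\quad\text{for all }k.
\]
It is the only solution with $\|u\|_X\le C\sigma$.
\end{theorem}

\begin{proof}
We use $S$ and $\mathcal V$ with $\ell=4$. By \eqref{semi}, $\|S(\cdot)u_0\|_X\le C\|u_0\|_{C^{0,1}}$ and
\[
\|\mathcal Vf(t)\|_{C^1}\le C\|f\|_Y\int_0^t(t-s)^{-1/4}s^{-3/4}\ud s\le C\|f\|_Y.
\]
To estimate the $C^{4,\beta}$ norm we split the integral defining $\mathcal Vf(t)$ at $t/2$. By \eqref{semi}, the first part is at most $Ct^{-1-\beta/4}\|f\|_Y\int_0^{t/2}s^{-3/4}\ud s$. By \eqref{schauder}, the second is at most $Ct^{-(3+\beta)/4}\|f\|_Y$. Thus $\|\mathcal Vf\|_X\le C\|f\|_Y$, with $C$ independent of $T$.

By interpolation,
\[
\|u(t)\|_{C^j}+t^{\beta/4}\|u(t)\|_{C^{j,\beta}}\le Ct^{-(j-1)/4}\|u\|_X,\qquad1\le j\le4.
\]
Hence the first three terms of $\mathcal N$ have exactly the weight of $Y$, and they vanish at least quadratically at $u=0$. The other terms gain a factor $T^{1/4}$. So, on a small ball of radius $\rho$ in $X$,
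\[
\|\mathcal N(u)-\mathcal N(w)\|_Y\le C(\rho+T^{1/4})\|u-w\|_X.
\]
Since $\mathcal N(0)=0$, the map $u\mapsto S(\cdot)u_0+\mathcal V\mathcal N(u)$ is a contraction of this ball when $\rho=C\sigma$ and $\sigma,T$ are small. Its fixed point attains $u_0$, because $\|\mathcal Vf(t)\|_{C^0}\le Ct^{1/4}\|f\|_Y$. It is bounded in $C^{4,\beta}$ away from $t=0$, and interior Schauder estimates give the remaining bounds.
\end{proof}

\section{Stability}

We first record the gradient inequality and its consequence for smooth solutions. Let $M=(M_k)_{k\in\N}$ be a sequence of constants and let $\sigma_1>0$. We denote by $\mathcal U(M,\sigma_1)$ the family of the normal deformations $F=E_u$ with
\[
|F|=|E|,\qquad|F\triangle E|\le\sigma_1,\qquad\|u\|_{C^k}\le M_k\ \text{ for all }k.
\]
By interpolation, $u$ is as small as we wish in any fixed $C^k$ norm when $\sigma_1$ is small. In this section the constants may also depend on $M$.

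\begin{lemma}\label{lem:loj}
Let $E$ be critical and let $M$ be given. There are $\sigma_1>0$ and $p\in[1,2)$ such that, for $F\in\mathcal U(M,\sigma_1)$,
\begin{equation}\label{loj}
|P(F)-P(E)|^p\le C\|\HH_F-\bar\HH_F\|^2_{L^2(\bd F)}.
\end{equation}
If $E$ is strictly stable, one can take $p=1$. If $\bd E$ is connected or $E$ is a local minimizer, then also
\begin{equation}\label{poinc}
\|\HH_F-\bar\HH_F\|_{L^2(\bd F)}\le C\|\nabla\HH_F\|_{L^2(\bd F)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal X=C^{2,\beta}(\bd E)\times\R$ and $\tilde{\mathcal X}=C^{0,\beta}(\bd E)\times\R$, with the $L^2$ pairing, and let
\[
\mathcal L(u,\lambda)=P(E_u)-\lambda(|E_u|-|E|).
\]
The gradient of $\mathcal L$ is $\big(j(\cdot,u)(\HH_{E_u}-\lambda),\,|E|-|E_u|\big)$, where $j$ is the Jacobian of the normal coordinates. It is algebraic in $u$ and its derivatives, apart from an integration, and hence analytic near $(0,\HH_E)$. Its differential at that point is
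\[
(u,\lambda)\mapsto\Big(-\Delta_Eu-|B_E|^2u-\lambda,\ -\int_{\bd E}u\Big),
\]
a compact perturbation of an isomorphism. Theorem \ref{thm:FM}, applied at $(u,\bar\HH_F)$, gives $|P(F)-P(E)|^a\le C\|\HH_F-\bar\HH_F\|_{C^{0,\beta}}$ with $a<1$. By interpolation, the last norm is at most $C_\kappa\|\HH_F-\bar\HH_F\|_{L^2}^{1-\kappa}$ for every $\kappa\in(0,1)$. This proves \eqref{loj}. For strictly stable $E$, the inequality with $p=1$ is derived in \cite[Section 2.1, Step 1]{DDKK} from \cite[Theorem 1.3]{DeKu} and \cite[Lemma 3.8]{AFM}.

If $\bd E$ is connected, \eqref{poinc} is the Poincar\'e inequality. Suppose that $E$ is a local minimizer with disconnected boundary. Choose a locally constant function on $\bd E$ with zero mean that vanishes nowhere. The second variation in this direction is nonnegative, so $B_E=0$ and every component of $\bd E$ is flat. Then $\HH_F=-\dv\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)$ has zero mean on each component of $\bd E$. The Poincar\'e inequality on each component gives $\|\HH_F\|_{L^2}\le C\|\nabla\HH_F\|_{L^2}$, and \eqref{poinc} follows.
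\end{proof}

\begin{lemma}\label{lem:length}
Let $E$ be a local minimizer, and let $\sigma_1<\sigma_0$ be as in Lemma \ref{lem:loj}. Let $E_t\in\mathcal U(M,\sigma_1)$ be a smooth solution of \eqref{mcf} or \eqref{sdf} for $t\in[T,T^*)$, where $T\le1$. Then for some $\gamma_0>0$
\begin{equation}\label{length}
|E_t\triangle E_s|\le C\big(P(E_s)-P(E)\big)^{\gamma_0}\qquad\text{for }T\le s\le t<T^*.
\end{equation}
If $T^*=\infty$, the convergence statements of Theorem \ref{main} hold.
\end{lemma}

\begin{proof}
Let $\mathcal P(t)=P(E_t)-P(E)\ge0$ and $G=(-\mathcal P')^{1/2}$. By \eqref{dissip} and Lemma \ref{lem:loj}, $G^2\ge c\mathcal P^p$. For both flows $\|V_t\|_{L^1}\le C_\kappa G^{1-\kappa}$ for every $\kappa\in(0,1)$; for \eqref{sdf} this follows by interpolating $\Delta\HH$ between $\nabla\HH$ and higher derivatives. Choose $\kappa$ so that $\gamma_0=1-p(1+\kappa)/2>0$. While $\mathcal P>0$,
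\[
\|V_t\|_{L^1}\le CG^2\,G^{-1-\kappa}\le-C\mathcal P'\mathcal P^{\gamma_0-1}=-C(\mathcal P^{\gamma_0})'.
\]
If $\mathcal P$ vanishes at some time, the flow is stationary from then on. Integrating, we obtain \eqref{length}.

Let $T^*=\infty$. From $\mathcal P'\le-c\mathcal P^p$ we get $\mathcal P(t)\le C/t$, and $\mathcal P(t)\le Ce^{-ct}$ if $p=1$. By \eqref{length}, $u(t)$ has a limit $u_\infty$ in $L^1$, and by interpolation
\[
\|u(t)-u_\infty\|_{C^k}\le C_k\mathcal P(t)^{\gamma_0/2}.
\]
The set $E_{u_\infty}$ is smooth, has the volume and the perimeter of $E$, and satisfies $|E_{u_\infty}\triangle E|<\sigma_0$. So it is a local minimizer. If $E$ is strictly stable and $\sigma_1$ is small, it is a translate of $E$ by \eqref{AFM}.
\end{proof}

\subsection{Stability of the volume-preserving mean curvature flow}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\sigma$ be given by Theorem \ref{thm:reg}. Set $T=3\sigma^2$ and $M_k=C(E,k,\sigma)$, and take $\sigma_1\le\sigma^N$ as in Lemma \ref{lem:length}.

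\smallskip\noindent\textbf{Step 1.} \emph{Short times.} Apply Theorem \ref{thm:reg}(a) with $t_0=0$ and every $r\in[(\delta/\sigma)^{1/n},\sigma]$. It shows that the flow is smooth, with $\|u(t)\|_{C^1}\le\e$, for $2(\delta/\sigma)^{2/n}<t<4\sigma^2$. If $\|u_0\|_{C^{0,1}}\le\delta_0$, part (b) allows every $r\le\sigma$, so this holds for $0<t<4\sigma^2$. Such data also satisfy the two energy bounds with $\delta=C\delta_0$, which is all that we use below.

As long as $|F_k\triangle E|\le\sigma_0$, local minimality gives $P(F_1)-P(F_k)\le\delta$. Each step moves a volume that tends to $0$ with $h$. So \eqref{holder} yields, for small $\delta_0$,
\[
|E_t\triangle E|\le C\sqrt\delta\qquad\text{for }t\le1.
\]

\smallskip\noindent\textbf{Step 2.} \emph{Long times.} Let $T^*$ be the supremum of the times up to which $|E_t\triangle E|\le\sigma_1$. Then $T^*\ge1>T$ if $\delta_0$ is small. For $t\in[T,T^*)$ we apply Theorem \ref{thm:reg}(a) with $r=\sigma$ and $t_0=t-T$. We find that the flow is smooth near $t$, that $\|u(t)\|_{C^1}\le\e$, and that $E_t\in\mathcal U(M,\sigma_1)$. Since $P(E_T)\le P(E)+\delta$, Lemma \ref{lem:length} gives
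\[
|E_t\triangle E|\le C\sqrt\delta+C\delta^{\gamma_0}\le\sigma_1/2\qquad\text{for }t<T^*,
\]
provided $\delta_0$ is small. By continuity in $L^1$, $T^*=\infty$, and Lemma \ref{lem:length} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The isoperimetric sets of volume $m$ are smooth and form a compact family in $L^1$. Cover this family by finitely many open $L^1$ balls, centered at isoperimetric sets $E^i$, with the radii $\delta_0(E^i)$ given by Theorem \ref{main}. By compactness, if $\delta\le\min_i\delta_0(E^i)$ is small, every $E_0$ as in the statement lies in one of these balls. Theorem \ref{main}(i) then applies, and the limit has perimeter $I(m)$.
\end{proof}

\subsection{Stability of the surface diffusion flow}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\sigma$, $T$ and $M_k=C_k$ be given by Theorem \ref{thm:sd}, and let $\sigma_1$ be as in Lemma \ref{lem:length}. Choose $\sigma_2\le\min\{\sigma,\e\}$ so that $\|u\|_{C^1}\le\sigma_2$ implies $|E_u\triangle E|\le\sigma_1$. Let $T^*$ be the supremum of the times up to which the solution exists, is smooth and satisfies $\|u(t)\|_{C^1}\le\sigma_2$. On $(0,2T]$ we have $\|u(t)\|_{C^1}\le C\delta_0$, so $T^*\ge2T$ if $\delta_0$ is small.

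For $t\in[T,T^*)$ we restart the flow at time $t-T$. By Theorem \ref{thm:sd} and the uniqueness of smooth solutions \cite{EMS}, $E_t\in\mathcal U(M,\sigma_1)$. Since $P(E_T)\le P(E)+C\delta_0$, Lemma \ref{lem:length} gives $|E_t\triangle E|\le C\delta_0+C\delta_0^{\gamma_0}$. By interpolation, $\|u(t)\|_{C^1}\le\sigma_2/2$ on $[T,T^*)$ if $\delta_0$ is small. If $T^*$ were finite, Theorem \ref{thm:sd} would extend the solution beyond $T^*$, with $C^1$ norm at most $\sigma_2$. So $T^*=\infty$, and Lemma \ref{lem:length} applies.
\end{proof}

\subsection{Instability of the other critical sets}

\begin{proof}[Proof of Theorem \ref{converse}]
There are sets $G_j\to E$ in $L^1$ with $|G_j|=|E|$ and $P(G_j)<P(E)$, and by approximation we may take them smooth. Given $\e>0$, Theorem \ref{thm:reg}(a) applies for large $j$, with $t_0=0$ and $r=\sigma$, to a flat flow starting from $G_j$. It produces a smooth set $E_u$ with $\|u\|_{C^1}\le\e$, $|E_u|=|E|$ and $P(E_u)<P(E)$. Letting $\e\to0$ we obtain the functions $u_j$. Let $E_0=E_{u_j}$.

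(i) Fix $\e$ small. Take $\sigma,T,M$ as in the proof of Theorem \ref{main}(i), and $\sigma_1$ as in Lemma \ref{lem:loj}. Suppose that $E_t$ is, at all times, within $L^1$ distance $\sigma_*\le\sigma^N$ of some translate of $E$. By \eqref{relen}, $P(E_t)\ge P(E)-C\sigma_*$. So \eqref{holder} gives $|E_t\triangle E_{t-T}|\le C\sqrt{\sigma_*}$ for $t\ge T$.

Apply Theorem \ref{thm:reg}(a) to the translate of $E$ that is close to $E_{t-T}$. If $\sigma_*$ is small, we find that the flow is smooth for $t\ge T$ and that a translate of $E_t$ belongs to $\mathcal U(M,\sigma_1)$. By \eqref{dissip} and \eqref{loj},
\[
\frac{\ud}{\ud t}P(E_t)\le-c\big(P(E)-P(E_0)\big)^p<0\qquad\text{for all }t\ge T,
\]
which is absurd.

(ii) Suppose that the flow stays $\sigma_*$-close in $C^1$ to translates of $E$. Theorem \ref{thm:sd}, applied at time $t-T$, shows that a translate of $E_t$ belongs to $\mathcal U(M,\sigma_1)$ for all $t\ge T$, if $\sigma_*$ is small. Now \eqref{dissip}, \eqref{loj} and \eqref{poinc} lead to the same contradiction.
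\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:cons}}\label{app:A}

Dilate by $h^{-1/2}$. The sets $F_k$ and $F_{k-1}$ become periodic sets $F,G\subset\R^N$ that satisfy Lemma \ref{lem:basic}(b)--(d) with $h=1$. Write $d=\sd_G$ and $A=F\triangle G$, and fix $R=R(E)$ so large that $B_3^*\subset B_R$ for all such pairs. We claim that if $g$ has bounded Lipschitz norm and vanishes for $x\notin B_1$, then
\begin{equation}\label{local}
\Big|\int_Ag(x,\nabla d,\sgn d)\ud x-\int|d|\,g(x,\nu_F,\sgn d)\ud\mu_F\Big|\le\eta\sqrt D+C_\eta D,
\end{equation}
where $D=\int_{A\cap B_R}|d|$.

The claim implies the lemma. Indeed, take a partition of unity subordinate to unit balls with bounded overlap. The set $A\cup\bd F$ lies within distance $C$ of $\bd G$, so in one period it meets at most $Ch^{-n/2}$ of these balls. The corresponding numbers $D$ add up to at most $Ch^{-n/2}D_k$. Sum \eqref{local}, use the Cauchy--Schwarz inequality, and multiply by $h^{N/2}$.

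Suppose that \eqref{local} fails for $F_j,G_j,g_j$ with $C_\eta=j$. The left-hand side is bounded, so $D_j\to0$. By Lemma \ref{lem:basic}(c),(d),
\begin{equation}\label{smallA}
|A_j\cap B_3|+\Big(\int_{B_3}d_j^2\ud\mu_{F_j}\Big)^{1/2}\le C\sqrt{D_j}.
\end{equation}
Thus, along a subsequence, $F_j$ and $G_j$ converge in $B_3$ to the same minimizer $F$. The sets $A_j\cup\bd F_j$ concentrate on $\bd F$ in $B_2$, and $d_j\to0$ uniformly on them.

Fix $\epsilon>0$. Choose open sets $U\Subset U'\Subset B_2$ such that $U$ contains the singular points of $\bd F\cap\overline{B_1}$ and $\mu_F(\overline{U'})<\epsilon^2$. For large $j$ we have $U^*\subset U'$. By \eqref{smallA} and Lemma \ref{lem:basic}(d),
\[
|A_j\cap U|+\int_U|d_j|\ud\mu_{F_j}\le C\epsilon\sqrt{D_j}.
\]
Cover the rest of $\bd F\cap\overline{B_1}$ by finitely many small cylinders. We choose them so that, for large $j$ and in suitable coordinates, $F_j$ and $G_j$ are the subgraphs of functions $a_j$ and $b_j$ with $|\nabla a_j|,|\nabla b_j|\le\epsilon$ in a larger concentric cylinder. There $a_j-b_j\to0$ uniformly, and
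\[
d_j=(1+O(\epsilon))(x_N-b_j(x')),\qquad\nabla d_j=e_N+O(\epsilon),\qquad\nu_{F_j}=e_N+O(\epsilon).
\]
Let $(\psi_i)$ be a partition of unity subordinate to $U$ and to the cylinders. In the $i$-th cylinder, both integrals in \eqref{local}, with $\psi_ig_j$ in place of $g$, equal
\[
\int|a_j-b_j|\,\psi_i(x',a_j)\,g_j\big((x',a_j),e_N,\sgn(a_j-b_j)\big)\ud x'
\]
up to an error $C\epsilon\int\psi_i|d_j|\ud\mu_{F_j}+o(\sqrt{D_j})$. Summing over $i$ and using \eqref{smallA}, we see that the left-hand side of \eqref{local} is at most $C\epsilon\sqrt{D_j}$ for large $j$. This is a contradiction if $C\epsilon<\eta$.\qed

\section{Proof of Lemma \ref{lem:tilt}}\label{app:B}

Here the constants depend only on $N$. We first bound the area of the wrongly oriented part of a boundary. This plays the role of Brakke's ``popping'' argument \cite{Bra,KT}.

\begin{lemma}\label{lem:orient}
Let $F$ have mean curvature $\HH$ in $B_{2\rho}$, let $|e|=1$, and assume that
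\[
\mathsf x:=\int_{B_{2\rho}}(1-e\cdot\nu_F)\ud\mu_F\le c\rho^n
\]
for a small $c=c(N)$. Then
\[
\int_{B_\rho}(1-e\cdot\nu_F)\ud\mu_F\le C\int_{B_{2\rho}}\big(1-(e\cdot\nu_F)^2+\mathsf x^{2/n}\HH^2\big)\ud\mu_F.
\]
\end{lemma}

\begin{proof}
Let $\phi(y,s)=s^{-n}\int_{B_s(y)}(1-e\cdot\nu_F)\ud\mu_F$ and $c_1=2^{-n}\omega_n$. We claim that there is $c_2>0$ such that
\begin{equation}\label{pop}
\phi(y,2s)\le c_1\le\phi(y,s)\quad\Longrightarrow\quad\int_{B_{2s}(y)}\big(1-(e\cdot\nu_F)^2+s^2\HH^2\big)\ud\mu_F\ge c_2s^n.
\end{equation}
Otherwise, after scaling to $y=0$ and $s=1$, there are sets $F_j$ that satisfy the hypothesis and for which the integral tends to $0$. Their perimeters in $B_2$ are bounded by \eqref{mass}. By Allard's compactness theorem \cite[6.4]{All}, along a subsequence the boundaries converge to a stationary integral varifold in $B_2$ whose tangent planes are $e^\perp$. Its weight is invariant under translations in $e^\perp$, so it is a locally finite sum of parallel discs with integer multiplicities.

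The limit of the $F_j$ is bounded by some of these discs. Hence $(1-e\cdot\nu_{F_j})\mu_{F_j}$ converges to a sum of such discs with nonnegative integer multiplicities and total mass at most $\omega_n$. A disc meeting $\overline{B_1}$ has area larger than $\omega_n$, so this limit vanishes on $\overline{B_1}$. This contradicts $\phi(0,1)\ge c_1$ and proves \eqref{pop}.

Where $e\cdot\nu_F>0$ we have $1-e\cdot\nu_F\le1-(e\cdot\nu_F)^2$. Let $y\in B_\rho$ be a point of the reduced boundary with $e\cdot\nu_F(y)\le0$. Then $\lim_{s\to0}\phi(y,s)\ge\omega_n$. So there is a largest $s=s_y\le\rho$ with $\phi(y,s)\ge c_1$, and $s_y\le(\mathsf x/c_1)^{1/n}\le\rho/10$. By maximality, \eqref{mass} and \eqref{pop},
\[
\mu_F(B_{10s_y}(y))\le Cs_y^n\le C\int_{B_{2s_y}(y)}\big(1-(e\cdot\nu_F)^2+\mathsf x^{2/n}\HH^2\big)\ud\mu_F.
\]
Vitali's covering lemma, applied to the balls $B_{2s_y}(y)$, concludes the proof.
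\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
Consider a sequence of families satisfying \eqref{T1} and \eqref{T2} with $\epsilon\le\kappa\to0$; we omit its index. It suffices to find, along a subsequence, unit vectors $e$ with
\begin{equation}\label{goal}
\int_{-\vartheta^2}^0\int_{B_\vartheta}(1-e\cdot\nu)\ud\mu_t\ud t\le C\vartheta^{n+4}\epsilon^2+o(\epsilon^2).
\end{equation}
Write $\Cy_\rho=B'_\rho\times(-\rho,\rho)$, $\nu=(\nu',\nu_N)$ and $\|\HH_t\|=\|\HH\|_{L^2(B_2,\mu_t)}$. We have $\mu_t(B_2)\le C$ and $\int_{B_2}|\nu'|^2\ud\mu_t\le2\epsilon^2$.

\smallskip\noindent\textbf{Step 1.} \emph{For each $t$ there is $a(t)\in[-1,1]$ such that}
\begin{equation}\label{height}
\int_{\Cy_1}(x_N-a(t))^2\ud\mu_t\le C\epsilon^2,\qquad\big|(G_t\triangle\{x_N<a(t)\})\cap\Cy_1\big|\le C\epsilon.
\end{equation}
Let $G^s=\{x'\in B_1':(x',s)\in G_t\}$ and $m(s)=|G^s|$. The measure $-Dm$ is the image of $\nu_N\mu_t$, restricted to $\Cy_1$, under $x\mapsto x_N$. Hence $m(s_2)\le m(s_1)+\epsilon^2$ for a.e.\ $s_1<s_2$. So there is $a$ such that $m\le\omega_n/2$ a.e.\ on $(a,1)$ and $m\ge\omega_n/4$ a.e.\ on $(-1,a)$.

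Put $\tilde m=m$ on $(a,1)$ and $\tilde m=\omega_n-m$ on $(-1,a)$. The relative isoperimetric inequality gives $\tilde m(s)\le CP(G^s;B_1')$. By the coarea formula, for every $\phi\ge0$,
\[
\int_{-1}^1\phi\,\tilde m\ud s\le C\int_{\Cy_1}\phi(x_N)|\nu'|\ud\mu_t.
\]
With $\phi=1$ this is the second estimate in \eqref{height}. Let $W^2$ be the integral in the first. Integrating by parts in $s$, and noting that the boundary terms at $s=\pm1$ have a favorable sign, we get
\[
W^2\le4\epsilon^2+\int_{\Cy_1}(x_N-a)^2\nu_N\ud\mu_t\le4\epsilon^2+2\int_{-1}^1|s-a|\,\tilde m\ud s\le4\epsilon^2+CW\epsilon.
\]
This proves \eqref{height}.

Fix $\gamma\in C_c^\infty((-1,1);[0,1])$ with $\gamma=1$ on $[-3/4,3/4]$. Testing \eqref{T2} with a function $\phi(x')\gamma(x_N)$ and using \eqref{height}, we find $|\int_{a(s)}^{a(t)}\gamma|\le C\epsilon$ for all $s,t$. Along a subsequence, one of two cases occurs.

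In the first case $|a(t)|>1/4$ for all $t$. Then $\mu_t(\Cy_{1/5})\le C\epsilon^2$, and \eqref{sob} gives
\[
\mu_t(B_{1/8})\le C\epsilon^{2/n}\big(\epsilon^2+\epsilon\|\HH_t\|\big).
\]
Integrating in time, we obtain \eqref{goal}.

In the second case $|a(t_0)|\le1/4$ for some $t_0$. Then \eqref{height} holds for all $t$ with the single number $a=a(t_0)$. We assume this from now on.

\smallskip\noindent\textbf{Step 2.} \emph{The heights converge to a caloric function.} Define
\[
f_\epsilon(x',t)=\frac1\epsilon\int_{-1}^1\big(\chi_{G_t}-\chi_{\{x_N<a\}}\big)\gamma(x_N)\ud x_N.
\]
For $Y\in C^1_c(B_1';\R^n)$ we have $\epsilon\int f_\epsilon\dv Y=\int\gamma\,Y\cdot\nu'\ud\mu_t$. Together with \eqref{height}, this shows that $f_\epsilon(\cdot,t)$ is bounded in $BV(B_1')$, uniformly in $t$. By \eqref{T2}, for $\phi\in C_c^\infty(B'_1)$,
\[
\Big|\int\big(f_\epsilon(\cdot,t)-f_\epsilon(\cdot,s)\big)\phi\Big|\le C(|t-s|^{1/2}+\kappa)\|\phi\|_{C^1}.
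\]
So, along a subsequence, $f_\epsilon(\cdot,t)\to f(\cdot,t)$ in $L^1(B'_1)$ for every $t$.

Testing the curvature equation with $\phi\gamma e_N$ gives
\[
\int\phi\gamma\,\HH\nu_N\ud\mu_t=\int\big(\phi\gamma'|\nu'|^2-\gamma\nu_N\,\nu'\cdot\nabla\phi\big)\ud\mu_t=-\epsilon\int f_\epsilon\Delta\phi+O(\epsilon^2).
\]
Removing the factor $\nu_N$ on the left costs $O(\epsilon\|\HH_t\|)$. Hence \eqref{T2} yields in the limit
\[
\int\big(f(\cdot,t)-f(\cdot,s)\big)\phi=\int_s^t\int f\Delta\phi\qquad\text{for all }s<t.
\]
Thus $f$ solves the heat equation, and $\sup_t\|f(\cdot,t)\|_{L^1}\le C$. It is therefore smooth, with derivatives bounded by dimensional constants, on $B'_{3/4}\times[-1/2,0]$.

\smallskip\noindent\textbf{Step 3.} \emph{The function $w=x_N-a-\epsilon f(x',t)$ satisfies}
\begin{equation}\label{strong}
\int_{-1/2}^0\int_{\Cy_{1/2}}w^2\ud\mu_t\ud t=o(\epsilon^2).
\end{equation}
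Fix $t\in[-1/2,0]$. By \eqref{height} and \eqref{T1}, $\int_{\Cy_{3/4}}(w^2+|\nabla_\tau w|^2)\ud\mu_t\le C\epsilon^2$.

Consider the vertical sections of $G_t\cap\Cy_1$. If a section is not an interval of the form $(-1,b)$, then $\chi_{G_t}$ jumps upwards along it. By slicing, the corresponding points $x'$ have measure at most $\int_{\Cy_1}(\nu_N)^-\ud\mu_t\le\epsilon^2$. For the other $x'\in B'_{3/4}$, the function $\chi_{G_t}-\chi_{\{w<0\}}$ has a fixed sign on the section, so $\int\gamma|\chi_{G_t}-\chi_{\{w<0\}}|\ud x_N=\epsilon|f_\epsilon-f|$. Consequently
\[
\big|(G_t\triangle\{w<0\})\cap\Cy_{3/4}\big|=o(\epsilon).
\]
Let $\Theta=\min\{|w|/\epsilon,1\}$ and $0\le\zeta\in C^1_c(\Cy_{3/4})$. Since $\Theta=0$ on $\{w=0\}$, the divergence theorem gives
\[
\int\zeta\Theta\ud\mu_t\le C_\zeta\epsilon^2+\int\big(\chi_{G_t}-\chi_{\{w<0\}}\big)\bd_N(\zeta\Theta)\ud x\longrightarrow0.
\]
So, for each $b>0$, the bounded quantity $q(t)=\mu_t(\Cy_{2/3}\cap\{|w|>b\epsilon\})$ tends to $0$ for every $t$.

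Now let $\zeta$ be a cutoff between $\Cy_{1/2}$ and $\Cy_{2/3}$, and apply \eqref{sob} to $\zeta^2(|w|-b\epsilon)_+^2$. We obtain
\[
\int_{\Cy_{1/2}}w^2\ud\mu_t\le Cb^2\epsilon^2+Cq(t)^{1/n}\big(\epsilon^2+\epsilon\|\HH_t\|\big).
\]
Integrate in $t$ and use the Cauchy--Schwarz inequality and dominated convergence. As $b$ is arbitrary, \eqref{strong} follows.

\smallskip\noindent\textbf{Step 4.} \emph{Conclusion.} Test the curvature equation with $\zeta^2w\nabla w$, where $\zeta$ is a cutoff between $\Cy_{1/4}$ and $\Cy_{1/2}$. Since $|\nabla w|\le C$ and $|\nabla^2w|\le C\epsilon$, we get from \eqref{strong}
\[
\int_{-1/2}^0\int_{\Cy_{1/4}}|\nabla_\tau w|^2\ud\mu_t\ud t\le C\int_{-1/2}^0\int_{\Cy_{1/2}}|w|\big(|\nabla_\tau w|+\epsilon+|\HH|\big)\ud\mu_t\ud t=o(\epsilon^2).
\]
Let $e=\nabla w(0,0)/|\nabla w(0,0)|$, so that $|e-e_N|\le C\epsilon$. On $B_{2\vartheta}\times[-\vartheta^2,0]$ we have $|\nabla w-\nabla w(0,0)|\le C\vartheta\epsilon$. As $|\nabla w(0,0)|\ge1$, it follows that
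\[
1-(e\cdot\nu)^2\le2|\nabla_\tau w|^2+C\vartheta^2\epsilon^2.
\]
By \eqref{mass}, $\mu_t(B_{2\vartheta})\le C\vartheta^n+\epsilon^2$. Therefore
\[
\int_{-\vartheta^2}^0\int_{B_{2\vartheta}}\big(1-(e\cdot\nu)^2\big)\ud\mu_t\ud t\le C\vartheta^{n+4}\epsilon^2+o(\epsilon^2).
\]
Finally, apply Lemma \ref{lem:orient} at each time, with $\rho=\vartheta$ and $\mathsf x\le C\epsilon^2$. The curvature term contributes $O(\epsilon^{2+4/n})$, and \eqref{goal} is proved.
\end{proof}

\end{document}
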